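# Flows of BV vector fields with unbounded divergence: a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clop, Jiang, Mateu and Orobitg constructed flows of Sobolev vector fields with divergence in $\operatorname{Exp}(L/\log L)$. We extend their theorem to BV fields, to one-sided bounds on the divergence, to more general growth, and to every Orlicz class satisfying an Osgood condition. We show that the Osgood condition is necessary, and we find the optimal integrability exponent of the density. The results follow from a sharp comparison between the volume of transported sets and a scalar ODE.

## 1. Introduction

### 1.1. Known results

DiPerna and Lions [12] constructed flows of Sobolev fields with bounded divergence. Ambrosio [2] treated BV fields whose divergence is absolutely continuous and bounded below. Ambrosio, Colombo and Figalli [4] developed the local theory, with divergence locally bounded below. Bianchini and Bonicatto [7] treated nearly incompressible BV fields. Ambrosio, Bianchini, Renzi and Vitillaro [3] recently obtained a one-sided version, which allows singular divergences bounded below. All these flows have bounded, or locally bounded, compression.

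Exponentially integrable divergences were treated in [5, 9, 11]. The weakest integrability hypothesis that I know to have been treated is that of Clop, Jiang, Mateu and Orobitg [10]. Let $\mu$ be the standard Gaussian measure, $\log^+=\max\{1,\log\}$, and
$$P(u)=e^{u/\log^+u}-1,\qquad \Phi_\alpha(u)=u\,e^{(\log^+u)^\alpha}.$$
Thus $L^P=\operatorname{Exp}(L/\log L)$, with the Luxemburg norm. They assume
$$b\in L^1_tW^{1,1}_{\rm loc},\qquad \frac{|b|}{1+|x|\log^+|x|}\in L^1_tL^\infty,\qquad \operatorname{div}_\mu b:=\operatorname{div}b-x\cdot b\in L^1_tL^P(\mu).$$
They obtain mutually inverse forward and backward flows, unique among those satisfying the Jacobian formula (4) below. The densities lie in $L^{\Phi_\alpha}(\mu)$ for
$$\alpha<\exp\Big(-16e^2\int_s^t\|\operatorname{div}_\mu b_r\|_{L^P(\mu)}\,dr\Big).$$

Ambrosio, Nicolussi Golo and Serra Cassano [6] obtained classical flows under an Osgood-type Orlicz condition on the full gradient. They prove absolute continuity of the image measure for gradients in $\operatorname{Exp}(L/\log L)$, and ask whether it persists with further iterated logarithms, already in dimension one.

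### 1.2. Definitions

Let $\Omega\subset\mathbb R^n$ be open and $b:[0,T]\times\Omega\to\mathbb R^n$ Borel. We write $b_t=b(t,\cdot)$, $L^1_t$ for $L^1(0,T;\cdot)$, and $L^1_{\rm loc}$ for $L^1_{\rm loc}([0,T]\times\Omega)$. An *integral curve* is an absolutely continuous solution of $\dot\gamma=b(t,\gamma)$ in $\Omega$.

A *flow on $[s,t]\times E$* is a Borel map $Y$ such that, for a.e. $x\in E$, the curve $r\mapsto Y_r(x)$ is an integral curve with $Y_s(x)=x$. The flow is

* *regular* if $(Y_r)_\#(1_E\,dx)\ll dx$ for all $r\in[s,t]$, as in [10];
* *tame* if there is a Borel function $h:E\to(0,1]$ with $(Y_r)_\#(h\,dx)\le dx$ for all $r\in[s,t]$.

Backward flows are defined by reversing time.

Tame flows are regular, and Ambrosio's regular Lagrangian flows are the case of constant $h$. The flows in the uniqueness class of [10] are also tame. Indeed, they satisfy $(Y_r)_\#(J_r\mu)=\mu$ with $J_r=\exp\int_s^r\operatorname{div}_\mu b(u,Y_u)\,du$, so one can take $h=(\min_rJ_r)\,d\mu/dx$.

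A *weight* is a measure $\nu=e^{-V}dx$ with $V\in C^1(\Omega)$. We put $\operatorname{div}_\nu b=\operatorname{div}b-b\cdot\nabla V$. A *Young function* is a convex increasing bijection $\Phi$ of $[0,\infty)$. The Osgood condition is
$$\int_1^\infty\frac{du}{u\,\Phi^{-1}(u)}=\infty. \tag{1}$$
It holds if $\Phi$ grows like $\exp\big(u/(\log u\,\log\log u\cdots)\big)$, with any finite number of successive iterated logarithms. It fails for $\exp(u/\log^\gamma u)$ when $\gamma>1$. The same threshold was found by Scheutzow and von Weizsäcker [14] for quasi-invariance of differentiable families of measures.

### 1.3. Results

**Theorem 1.** Let $b\in L^1_tBV_{\rm loc}(\mathbb R^n;\mathbb R^n)$. Let $\nu$ be a weight, $\Phi$ a Young function satisfying (1), and $\psi:[0,\infty)\to(0,\infty)$ continuous with $\int_0^\infty dr/\psi(r)=\infty$. Assume that
$$|b|/\psi(|x|)\in L^1_tL^\infty+L^1_tL^1(\nu), \tag{2}$$
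and that, in the sense of distributions,
$$\operatorname{div}_\nu b\ge -f,\qquad 0\le f\in L^1_tL^\infty+L^1_tL^\Phi(\nu). \tag{3}$$

**(a)** For each $s$ there is a tame flow $X_{s,\cdot}$ on $[s,T]\times\mathbb R^n$, unique up to null sets. It is regular, and $X_{s,t}=X_{r,t}\circ X_{s,r}$ a.e. for $s\le r\le t$.

**(b)** If $|\operatorname{div}_\nu b|\le f$, there is also a unique tame backward flow $X_{t,s}$, $s\le t$, with the semigroup property. It is the a.e. inverse of $X_{s,t}$. For either order of $s$ and $t$,
$$K_{s,t}:=\frac{d(X_{s,t})_\#\nu}{d\nu}=\exp\Big(-\int_s^t\operatorname{div}_\nu b(r,X_{t,r})\,dr\Big). \tag{4}$$

**(c)** If $b\in L^1_tW^{1,p}_{\rm loc}$ with $p>n$, then $X_{s,\cdot}$ is the only regular flow.

**(d)** If $\nu=\mu$ and $f\in L^1_tL^P(\mu)$, then for $s\le t$ the density $K_{s,t}$ of $(X_{s,t})_\#\mu$ belongs to $L^{\Phi_\alpha}(\mu)$ whenever
$$0<\alpha<\exp\Big(-\int_s^t\|f_r\|_{L^P(\mu)}\,dr\Big).$$

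If $|b|/\psi(|x|)\in L^1_tL^\infty$, then (a)–(c) require only that $f\in L^1_tL^\Phi(B_R)$ for every $R$.

The function $P$ agrees for large arguments, up to an additive constant, with a Young function satisfying (1). So Theorem 1 contains the Main Theorem of [10], with $16e^2$ replaced by $1$. In (a), the positive part of the divergence may be a singular measure. The theorem also covers the growth condition $|b|/(1+|x|)\in L^1_tL^1$, left open in [10], for both $\nu=dx$ and $\nu=\mu$.

**Theorem 2 (optimality).**

**(a)** Let $\Phi$ be a Young function violating (1). For every $n\ge1$ there is an autonomous, compactly supported field $b\in\bigcap_{p<\infty}W^{1,p}$, with $|Db|\in L^\Phi$, that has no regular flow on any nontrivial time interval.

**(b)** For every such $\Phi$ and $n\ge2$, another field with this regularity has uncountably many regular flows, each a one-parameter group of a.e. bijections.

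**(c)** For every $n\ge1$ there is a bounded autonomous field $b\in W^{1,1}_{\rm loc}$ with $\|\operatorname{div}_\mu b\|_{L^P(\mu)}\le1$ such that, for every $t>0$, $K_{0,t}\notin L^{\Phi_\alpha}(\mu)$ at $\alpha=e^{-t}$.

It was asked in [10] whether divergence in $\operatorname{Exp}(L/\log^\gamma L)$, $\gamma>1$, gives existence and uniqueness of regular flows with the semigroup property. Parts (a) and (b) show that it gives neither.

Theorem 1 rests on two results that need no Orlicz assumption.

**Theorem 3 (maximal flow).** Let $b\in L^1_tBV_{\rm loc}(\Omega;\mathbb R^n)$ satisfy $\operatorname{div}_\nu b\ge-f$ for a weight $\nu$ and a real-valued $f\in L^1_{\rm loc}$. Fix $s\in[0,T)$. There are a Borel lifetime $\tau:\Omega\to(s,T]\cup\{\infty\}$ and a Borel map $X_t(x)$, defined for $t\in[s,T]$ with $t<\tau(x)$, with the following properties. Write
$$D_t=\{\tau>t\},\qquad F_t=\int_s^tf(r,X_r)\,dr .$$

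**(i)** For each $t\in[s,T]$, $X$ is a tame flow on $[s,t]\times D_t$. Every tame flow on a set $[s,t]\times E$ is, up to null sets, a restriction of it. In particular, $(X,\tau)$ does not depend on $f$ or $\nu$.

**(ii)** $(X_t)_\#\big(e^{-F_t}1_{D_t}\,\nu\big)\le\nu$ for every $t\in[s,T]$.

**(iii)** For a.e. $x$ with $\tau(x)\le T$, the curve $(X_t(x),F_t(x))$, $t<\tau(x)$, is not relatively compact in $\Omega\times\mathbb R$.

A *profile* is a Borel function $G:[0,T]\times[0,\infty)\to[0,\infty)$ such that $G(t,\cdot)$ is continuous, concave and zero at $0$, and $G(\cdot,1)\in L^1$. We say that $G$ *dominates* $f\ge0$ if, for a.e. $t$,
$$\int_Af_t\,d\nu\le G(t,\nu(A))\qquad\text{whenever }\nu(A)<\infty .$$
Since $G(t,\cdot)$ is nondecreasing, the problem
$$\dot M=-G(t,M),\qquad M_s=m\ge0,$$
has a unique nonnegative forward solution $M_t(m)$.

**Theorem 4 (volume comparison).** In Theorem 3, let $\Omega=\mathbb R^n$, assume (2), and let $f\ge0$ be dominated by $G$. If $E$ and $A$ are Borel, $\nu(E)<\infty$, and $X_t(E\cap D_t)\subset A$, then
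$$\nu(A)\ge M_t(\nu(E)). \tag{5}$$
In particular, $\tau=\infty$ a.e. if $M_T(m)>0$ for all $m>0$.

Both statements are sharp for every profile. For $n=1$ and $\nu=dx$ there is a field satisfying the hypotheses for which (5) is attained for every centred interval $E$. This field has no regular flow on $[s,T]\times\mathbb R$ if $M_T(m)=0$ for some $m>0$.

For example, Hölder's inequality and (5) with $A=\emptyset$ give, for $1<p<\infty$,
$$\nu\{\tau\le t\}\le\Big(\frac1p\int_s^t\|f_r\|_{L^p(\nu)}\,dr\Big)^p .$$
The question of [6] is answered in Corollary 8.

### 1.4. Results used

Besides standard measure theory and basic facts about BV and Sobolev functions, we use three published results. Let $e_t(\gamma)=\gamma(t)$.

**Rank-one theorem** [1]. If $u\in BV(\mathbb R^n;\mathbb R^n)$, then $dD^su/d|D^su|$ has rank one $|D^su|$-a.e.

**Superposition principle** [4, Theorem 2.1]. Let $B$ be locally integrable. Let $\rho_t$ be a bounded, nonnegative, compactly supported, weakly\* continuous solution of $\partial_t\rho+\operatorname{div}(B\rho)=0$ on a closed time interval. Then there is a finite measure $\lambda$ on integral curves of $B$ with $(e_t)_\#\lambda=\rho_t\,dx$ for all $t$.

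**Local existence** [4, Theorem 5.2]. Let $O\subset\mathbb R^d$ be open, and let $B\in L^1_{\rm loc}([s,T']\times O;\mathbb R^d)$ satisfy $\operatorname{div}B\ge0$ in distributions. Suppose that, on every closed subinterval, solutions of the kind just described with compact support in $O$ are determined by their initial datum. Then for every open $A\Subset O$ there are Borel maps $T_A:A\to(s,T']$ and $\Psi$ such that:

* for a.e. $y\in A$, $t\mapsto\Psi_t(y)$ is an integral curve on $[s,T_A(y)]$ starting at $y$;
* this curve lies in $A$ before time $T_A(y)$, and ends on $\partial A$ if $T_A(y)<T'$;
* $(\Psi_t)_\#(1_{\{T_A>t\}}\,dy)\le1_A\,dy$ for all $t$.

## 2. Trajectories with bounded compression do not branch

The following proposition makes no assumption on the divergence. For absolutely continuous divergence it follows from [2]. Results of this type for singular divergence are due to Bianchini and Bonicatto [7]; see also [3].

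We give a short independent proof of the form we need. The use of the rank-one theorem with anisotropic scaling comes from [2]. Estimating the flux through boxes that follow trajectories is in the spirit of [7].

**Proposition 5.** Let $b\in L^1_tBV_{\rm loc}(\Omega;\mathbb R^n)$. Let $\lambda$ be a finite measure on integral curves over $[s,t]$, with $(e_r)_\#\lambda\le C\,dx$ for all $r$. Then there is a Borel map $\Gamma$ such that $\gamma=\Gamma(\gamma(s))$ for $\lambda$-a.e. $\gamma$.

*Proof.* We must show that the conditional measures $\lambda_x$, given the initial point, are Dirac masses. It suffices to treat the restriction of $\lambda$ to curves in a fixed compact set. After cutting off $b$ and normalizing, we may assume that the time interval is $[0,T]$, that $b\in L^1_tBV(\mathbb R^n)$, and that
$$(e_t)_\#\lambda=\rho_t\,dx,\qquad 0\le\rho_t\le1 .$$
Extend $b$ by zero in time. Let $Db=Db_t\,dt$, a matrix-valued measure on $\mathbb R^{1+n}$, with singular part $D^sb=D^sb_t\,dt$. From now on $C$ depends only on $n$.

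**Step 0: the measure of branching points.** Let $\pi=\int\lambda_x\otimes\lambda_x\,\rho_0(x)\,dx$. Both marginals of $\pi$ equal $\lambda$. For a pair of distinct curves $(\gamma,\eta)$ with the same initial point, set
$$t_0=\inf\{t:\gamma(t)\ne\eta(t)\},\qquad t_r=\inf\{t:|\gamma(t)-\eta(t)|=r\}\quad(r>0).$$
Then $t_r$ is finite for small $r$, and $t_r\downarrow t_0$ as $r\downarrow0$. Let $\sigma$ be the image of $\pi|_{\{\gamma\ne\eta\}}$ under $(\gamma,\eta)\mapsto(t_0,\gamma(t_0))$. Our goal is $\sigma=0$.

Fix a bounded open set $O\subset\mathbb R^{1+n}$. Let $\mathcal B_r$ be the set of pairs with $t_r<\infty$ whose two graphs over $[t_0,t_r]$ lie in $O$. For a Borel function $g\ge0$ write
$$\langle g\rangle=\int_{t_0}^{t_r}\big(g(t,\gamma(t))+g(t,\eta(t))\big)\,dt .$$
By Fatou's lemma and $\rho\le1$,
$$\sigma(O)\le\liminf_{r\to0}\pi(\mathcal B_r),\qquad \int_{\mathcal B_r}\langle g\rangle\,d\pi\le2\int_Og. \tag{6}$$

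For $0<\theta\le5$ let $\Pi_\theta=[-\theta,\theta]\times[-5,5]^{n-1}$. For a function $u(t,x)$ put
$$g^\theta_r[u](t,x)=\frac1{r|\Pi_\theta|}\int_{\Pi_\theta}|u(t,x+rh)-u(t,x)|\,dh .$$
The usual estimate for translations of BV functions gives
$$\limsup_{r\to0}\int_Og_r^\theta[u]\le \theta|D_1u|(\overline O)+5\sum_{j\ge2}|D_ju|(\overline O). \tag{7}$$
Averaging the triangle inequality over an intermediate point in $B_r(x)$ gives, pointwise,
$$|u(t,x)-u(t,y)|\le Cr\big(g_r^5[u](t,x)+g_r^5[u](t,y)\big)\qquad\text{if }|x-y|\le r. \tag{8}$$

**Step 1: $\sigma\le C|D^sb|$.** Let $\Lambda$ be a constant matrix and $u=b-\Lambda x$. Integrating $\dot\eta-\dot\gamma$ over $[t_0,t_r]$ and using (8), we find that on $\mathcal B_r$
$$1\le|\Lambda|(t_r-t_0)+C\langle g_r^5[u]\rangle .$$
Integrate in $\pi$ and let $r\to0$. By (6), (7) and dominated convergence,
$$\sigma(O)\le C|Db-\Lambda\,dt\,dx|(\overline O).$$
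Shrinking $O$ to an arbitrary compact set turns this into an inequality between measures. As $\Lambda$ runs through the rational matrices, we see that the absolutely continuous part of $\sigma$ vanishes. Hence $\sigma\le C|D^sb|$.

**Step 2: the entry $D_1b_1$ does not contribute.** Let $N^\flat$ denote the matrix $N$ with its $(1,1)$ entry replaced by zero. We claim that, for all $\delta$ below a dimensional constant,
$$\sigma\le C\delta\,|Db|+C\delta^{-1}|(Db)^\flat|. \tag{9}$$

Write $x=(x_1,x')$ and $b=(b_1,b')$; primed variables are absent if $n=1$. Set $\theta=\delta^2$ and
$$g=g_r^\theta[b_1]+g_r^5[b'],\qquad \mathcal G_r=\mathcal B_r\cap\{\langle g\rangle\le\delta\}.$$
By (6), (7) and Chebyshev's inequality,
$$\limsup_{r\to0}\pi(\mathcal B_r\setminus\mathcal G_r)\le C\delta|Db|(\overline O)+C\delta^{-1}|(Db)^\flat|(\overline O). \tag{10}$$
Fix a pair in $\mathcal G_r$. For $t\in[t_0,t_r]$, let $I_t$ be the closed interval between $\gamma_1(t)$ and $\eta_1(t)$, enlarged by $\theta r$ at each end. Define
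$$R_t=I_t\times\big(\gamma'(t)+[-r,r]^{n-1}\big),\qquad R_t^*=I_t\times\big(\gamma'(t)+[-2r,2r]^{n-1}\big).$$

*There is little mass between the two curves.* Choose a smooth $H$ with $H=0$ on $(-\infty,-\theta]$, $H=1$ on $[\theta,\infty)$ and $0\le H'\le1/\theta$. Choose $\phi\in C_c^\infty((-4,4)^{n-1})$ with $0\le\phi\le1$ and $\phi=1$ on $[-2,2]^{n-1}$. Put
$$Q(t)=r^{-n}\int\rho_t(w)\Big[H\Big(\frac{w_1-\gamma_1(t)}r\Big)-H\Big(\frac{w_1-\eta_1(t)}r\Big)\Big]\phi\Big(\frac{w'-\gamma'(t)}r\Big)dw .$$
Since $\rho_t\,dx=(e_t)_\#\lambda$ and $\iint|b|\rho<\infty$, the function $Q$ is absolutely continuous. Denoting the two terms in the bracket by $H_\gamma$ and $H_\eta$, we have
$$\begin{aligned}\dot Q=r^{-n-1}\int\rho_t(w)\Big[&H'_\gamma\,\phi\,\big(b_1(t,w)-b_1(t,\gamma)\big)-H'_\eta\,\phi\,\big(b_1(t,w)-b_1(t,\eta)\big)\\&+(H_\gamma-H_\eta)\nabla\phi\cdot\big(b'(t,w)-b'(t,\gamma)\big)\Big]dw .\end{aligned}$$
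Because $|\gamma-\eta|\le r$, the three terms are supported in $\gamma+r\Pi_\theta$, $\eta+r\Pi_\theta$ and $\gamma+r\Pi_5$, respectively. Therefore
$$|\dot Q|\le C\big(g(t,\gamma)+g(t,\eta)\big).$$
As $Q(t_0)=0$, we get $|Q|\le C\delta$ on $[t_0,t_r]$.

For fixed $t$, the function $H_\gamma-H_\eta$ has constant sign. Its modulus is $1$ on $I_t$ outside a set of length at most $4\theta r$. Since $\rho\le1$,
$$\int_{R_t^*}\rho_t\le r^n|Q(t)|+C\theta r^n\le C\delta r^n. \tag{11}$$

*There is much variation between the two curves.* Let $\bar b(t,x)$ be the average of $b_1(t,\cdot)$ over $x+r\big([-\theta,\theta]\times[-1,1]^{n-1}\big)$. Then
$$|b_1(t,\gamma)-\bar b(t,\gamma)|\le Cr\,g(t,\gamma),\qquad |b_1(t,\eta)-\bar b(t,\eta_1,\gamma')|\le Cr\,g(t,\eta).$$
Integrating $\partial_1\bar b$ gives
$$|\bar b(t,\eta_1,\gamma')-\bar b(t,\gamma)|\le r^{1-n}|Db_t|(R_t).$$
Together with (8) for $b'$, these estimates yield
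$$r=|\eta(t_r)-\gamma(t_r)|\le C\delta r+r^{1-n}\int_{t_0}^{t_r}|Db_t|(R_t)\,dt .$$
Take $\delta$ so small that $C\delta\le1/2$. Integrating over $\mathcal G_r$ and using Fubini's theorem,
$$\pi(\mathcal G_r)\le2r^{-n}\int\pi\big\{(\gamma,\eta)\in\mathcal G_r:\ t\in[t_0,t_r],\ y\in R_t\big\}\,d|Db|(t,y). \tag{12}$$

*Each point lies between few pairs.* Fix $(t,y)$. Let $\mathcal T=\mathbb R\times(y'+[-r,r]^{n-1})$ and
$$m(a)=\int_{\mathcal T\cap\{w_1\le a\}}\rho_t .$$
For a pair counted in (12), we have $\gamma(t)\in\mathcal T$, and the part of $\mathcal T$ between the levels $\gamma_1(t)$ and $y_1$ lies in $R_t^*$. By (11), the point $\gamma(t)$ belongs to
$$\{x\in\mathcal T:\ |m(x_1)-m(y_1)|\le C\delta r^n\}.$$
Since $m$ is continuous and nondecreasing, this set has $\rho_t$-mass at most $2C\delta r^n$. So the integrand in (12) is at most $2C\delta r^n$. It also vanishes unless $(t,y)$ is within distance $Cr$ of $O$. Hence
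$$\limsup_{r\to0}\pi(\mathcal G_r)\le C\delta|Db|(\overline O).$$
With (6) and (10), this proves (9).

**Step 3: linear changes of variables.** By Step 1 we can write $\sigma=\varsigma|D^sb|$. Write also $D^sb=N|D^sb|$.

Let $L$ be a matrix with $|\det L|=1$. The curves $L\gamma$ are integral curves of $Lb(t,L^{-1}x)$, and their marginals still have density at most $1$. Apply (9) to them, change variables back, and take singular parts. This gives
$$\varsigma\le C\delta\,|LNL^{-1}|+C\delta^{-1}|(LNL^{-1})^\flat|\qquad |D^sb|\text{-a.e.}$$
By using a countable dense set of pairs $(L,\delta)$ and continuity, we may take the exceptional set independent of $(L,\delta)$.

By the rank-one theorem, applied for a.e. $t$, the matrix $N$ has rank one $|D^sb|$-a.e. If $\operatorname{tr}N\ne0$, choose $L$ with $LNL^{-1}=\operatorname{diag}(\operatorname{tr}N,0,\dots,0)$ and let $\delta\to0$. If $\operatorname{tr}N=0$, then $N$ is nilpotent, so $\inf_L|LNL^{-1}|=0$. In both cases $\varsigma=0$. Thus $\sigma=0$. ∎

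We record four consequences for tame flows.

* **(T1)** In Proposition 5, let $k\,dx$ be the initial marginal of $\lambda$. Then $\Gamma$ is a tame flow on $[s,t]\times\{k>0\}$, with $h$ proportional to $k$.
* **(T2)** Two tame flows on $[s,t]\times E$ agree a.e. To see this, apply Proposition 5 to the sum of their laws under $\min\{h_1,h_2,e^{-|x|}\}\,dx$.
* **(T3)** Tame flows on countably many sets $[s,t]\times E_j$ glue to a tame flow on the union. Make the $E_j$ disjoint and take $h=2^{-j}h_j$ on $E_j$.
* **(T4)** If $Y$ is tame and $g\in L^1_{\rm loc}$, then $\int_s^t|g(r,Y_r(x))|\,dr<\infty$ for a.e. $x$. Indeed, each curve lies in a member $S$ of a compact exhaustion of $\Omega$, and $\iint h\,(|g|1_S)(r,Y_r)\le\iint|g|1_S$.

By Fubini's theorem, a.e. trajectory of a regular flow spends zero time in a given null subset of space-time. So the choice of Borel representatives is irrelevant.

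## 3. Proof of Theorem 3

We add a variable that compensates for the loss of volume. This is an infinitesimal form of Maharam's extension of a nonsingular transformation [13].

Replacing $f$ by $f-b\cdot\nabla V$ changes $F_t$ into $F_t-V(X_t)+V(x)$ and reduces all assertions to the case $\nu=dx$. Extend $b$ and $f$ by zero up to time $T'=T+1$.

**Step 1: definition of $(X,\tau)$.** For rational $q\in(s,T')$, choose a Borel set $E_q$ of largest Gaussian measure among those carrying a tame flow on $[s,q]$. By (T3), such a set exists and contains every other one up to a null set. By (T2), after deleting a null set, the $E_q$ decrease with $q$ and the flows are consistent.

Let $\tau(x)=\sup\big(\{s\}\cup\{q:x\in E_q\}\big)$, and let $X$ be the common value of these flows. For $t\le T$, the flow $X$ is tame on $[s,t]\times D_t$ by (T3). By (T4), for a.e. $x$ the function $F_t(x)$ is finite and continuous for $t<\tau(x)$.

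**Step 2: the lifted field.** On $O=\Omega\times(0,\infty)$ define
$$B(t,x,\zeta)=\big(b(t,x),\ \zeta f(t,x)\big).$$
This field is locally integrable, and $\operatorname{div}B=\operatorname{div}b+f\ge0$. Along an integral curve $(\gamma,\zeta)$ of $B$ on $[t_1,t_2]$,
$$\zeta(t)=\zeta(t_1)\exp\int_{t_1}^tf(r,\gamma(r))\,dr. \tag{13}$$

We verify the uniqueness hypothesis of the local existence theorem. Take two bounded, nonnegative, compactly supported solutions with the same initial datum, and represent them by superposition measures $\lambda^1,\lambda^2$. The image of $\lambda^1+\lambda^2$ under $(\gamma,\zeta)\mapsto\gamma$ has bounded marginals, because the supports are bounded in $\zeta$.

By Proposition 5 and (13), the curve $(\gamma,\zeta)$ is a single function of its initial point $(\lambda^1+\lambda^2)$-a.e. The initial marginals agree, so $\lambda^1=\lambda^2$.

Let $\Omega_k\Subset\Omega$ be an increasing open exhaustion and $A_k=\Omega_k\times(1/k,k)$. The local existence theorem gives flows $\Psi^k$ of $B$ in $A_k$, with exit times $T_k>s$.

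**Step 3: identification.** Fix a rational $q\in(s,T')$. Consider the law of the $x$-component of $\Psi^k|_{[s,q]}$ under Lebesgue measure on $\{T_k>q\}$. Its marginals are at most $k\,dx$. By (T1), (T2) and the maximality of $E_q$, for a.e. $(x,\zeta)\in\{T_k>q\}$ we have $x\in E_q$, and this component equals $X_\cdot(x)$.

Using all rational $q$ and (13), we conclude that for a.e. $(x,\zeta)\in A_k$,
$$T_k(x,\zeta)\le\tau(x),\qquad \Psi^k_t(x,\zeta)=\big(X_t(x),\zeta e^{F_t(x)}\big)\quad\text{for }t<T_k(x,\zeta). \tag{14}$$
In particular $\tau>s$ a.e. Moreover, the following holds for a.e. $(x,\zeta)$ and every $t\in[s,T]$.

> (∗) If $\{(X_r(x),F_r(x)):r\le t,\ r<\tau(x)\}$ is relatively compact in $\Omega\times\mathbb R$, then $T_k(x,\zeta)>t$ for all large $k$. In particular $\tau(x)>t$.

Indeed, the closure of the corresponding curve $(X,\zeta e^F)$ lies in $A_k$ for large $k$. If $T_k\le t$, then by (14) this closure would contain the point $\Psi^k_{T_k}\in\partial A_k$, which is impossible.

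**Step 4: conclusion.** Assertion (iii) is (∗) with $t=T$.

For (ii), let $\varphi\ge0$ be Borel. Testing the compression bound for $\Psi^k_t$ with $\varphi(x)1_{(0,1)}(\zeta)$ gives
$$\iint_{\{T_k>t\}}\varphi(X_t(x))\,1_{\{\zeta<e^{-F_t(x)}\}}\,d\zeta\,dx\le\int\varphi .$$
By (∗), $1_{\{T_k>t\}}\to1$ a.e. on $D_t\times(0,\infty)$. Fatou's lemma gives $\int_{D_t}\varphi(X_t)e^{-F_t}\,dx\le\int\varphi$.

For (i), let $Y$ be tame on $[s,t]\times E$. By Step 1, for a.e. $x\in E$ we have $\tau(x)\ge t$ and $X=Y$ on $[s,t)$. By (T4), the curve $\big(Y_r,\int_s^rf(u,Y_u)\,du\big)$ is continuous on $[s,t]$. So (∗) gives $\tau(x)>t$, and $X=Y$ on $[s,t]$ by continuity.

Finally, replace the values $\tau>T$ by $\infty$, and define $(X,\tau)$ arbitrarily on the exceptional null set. ∎

## 4. Volume comparison and the proof of Theorem 1

In the setting of Theorem 3, assume $f\ge0$ and put $w_t=e^{-F_t}1_{D_t}$.

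**Lemma 6.** Let $S\subset\Omega$ be Borel, let $G$ dominate $f1_S$, and let $\nu(E)<\infty$. Suppose that for a.e. $x\in E$ the trajectory stays in $S$, and that $F_t(x)\to\infty$ as $t\uparrow\tau(x)$ if $\tau(x)\le T$. Then
$$\int_Ew_t\,d\nu\ge M_t(\nu(E)).$$

*Proof.* For a.e. $x\in E$, the function $t\mapsto w_t(x)$ does not jump at $\tau(x)$. Hence
$$w_t=1-\int_s^tf(r,X_r)\,w_r\,dr\qquad\text{on }[s,T],$$
where the integrand is zero for $r\ge\tau$.

Put $m(t)=\int_Ew_t\,d\nu$. By Theorem 3(ii), $(X_t)_\#(1_Ew_t\nu)=u_t\nu$ with $0\le u_t\le1_S$ and $\int u_t\,d\nu=m(t)$. So $m$ is absolutely continuous, and Jensen's inequality gives
$$-\dot m=\int f_tu_t\,d\nu=\int_0^1\!\!\int_{\{u_t>a\}}f_t\,d\nu\,da\le\int_0^1G\big(t,\nu\{u_t>a\}\big)\,da\le G(t,m).$$
Since $G(t,\cdot)$ is nondecreasing, $(M_t(\nu(E))-m(t))^+$ is nonincreasing. It vanishes at $t=s$, hence for all $t$. ∎

**Proof of Theorem 4.** By (2), $|b|\le\psi(|x|)\,(a(t)+g(t,x))$ with $0\le a\in L^1(0,T)$ and $0\le g\in L^1(dt\,d\nu)$. By Theorem 3(ii),
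$$\int\!\!\int_s^Tg(t,X_t)\,w_t\,dt\,d\nu\le\|g\|_{L^1(dt\,d\nu)} .$$
Thus, for a.e. $x$ such that $\tau(x)\le T$ and $F_\cdot(x)$ is bounded, we have $\int_s^\tau g(t,X_t)\,dt<\infty$. Since
$$\frac d{dt}\int_0^{|X_t|}\frac{dr}{\psi(r)}\le a(t)+g(t,X_t),$$
such a trajectory is bounded. By Theorem 3(iii), these points $x$ form a null set.

Lemma 6 therefore applies with $S=\mathbb R^n$. Together with Theorem 3(ii), it gives
$$M_t(\nu(E))\le\int_Ew_t\,d\nu\le\nu(A).$$
Taking $E\subset\{\tau\le T\}$ and $A=\emptyset$ proves the criterion for $\tau=\infty$.

For sharpness, let $n=1$ and
$$b(t,x)=-\tfrac12\operatorname{sgn}(x)\,G(t,2|x|).$$
Then $b\in L^1_tW^{1,1}_{\rm loc}$ and $|b|\le G(t,1)(1+|x|)$. The function $f=-\partial_xb=\partial_mG(t,2|x|)$ is even and nonincreasing in $|x|$, so $G$ dominates it.

Every integral curve satisfies $2|\gamma(t)|=M_t(2|\gamma(s)|)$. Hence every flow maps the centred interval of length $m$ into the closed centred interval of length $M_t(m)$. If $M_T(m)=0$, that interval is a point, and no flow is regular. ∎

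**Orlicz profiles.** Let $f$ be as in (3). Jensen's inequality gives
$$\int_A|u|\,d\nu\le\|u\|_{L^\Phi(\nu)}\,\nu(A)\,\Phi^{-1}\big(1/\nu(A)\big).$$
So $f$ is dominated by $\beta(t)\omega(m)$, where $\beta\in L^1$ and $\omega(m)=m+m\Phi^{-1}(1/m)$. The function $\omega$ is concave. Condition (1) implies that $\omega(0+)=0$ and $\int_0^1dm/\omega(m)=\infty$. Separating variables, we obtain
$$M_T(m)>0\qquad\text{for all }m>0. \tag{15}$$

**Corollary 7.** In Theorem 3, suppose that $f\ge0$ and that, for each compact $S\subset\Omega$, $f\in L^1_tL^\Phi(S)$ for some Young function $\Phi$ satisfying (1). Then for a.e. $x$ with $\tau(x)\le T$, the trajectory leaves every compact subset of $\Omega$.

*Proof.* Fix a compact set $S$. Let $E\subset S$ be the set of points with $\tau\le T$ whose trajectories stay in $S$. By Theorem 3(iii), Lemma 6 applies. It gives $M_T(\nu(E))\le\int_Ew_T\,d\nu=0$, so $\nu(E)=0$ by (15). Now let $S$ run through an exhaustion. ∎

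**Proof of Theorem 1.**

(a) By Theorem 4 and (15), $\tau=\infty$ a.e. Under the local hypothesis at the end of Theorem 1, trajectories are bounded, and Corollary 7 gives the same conclusion. Existence and uniqueness now follow from Theorem 3(i).

By (T1) and (T2), we also have the following principle.

> (∗∗) If a finite measure on integral curves over $[r,t]$ has uniformly bounded marginal densities, then it is concentrated on curves satisfying $\gamma=X_{r,\cdot}(\gamma(r))$.

Choose an integrable $h>0$ in the definition of tameness for $X_{s,\cdot}$. Applying (∗∗) to the law of $X_{s,\cdot}|_{[r,t]}$ under $h\,dx$ gives the semigroup property.

(b) Apply (a) to the time-reversed field. Let $s\le t$. The backward version of (∗∗) gives, for a.e. $x$,
$$X_{t,r}(X_{s,t}(x))=X_{s,r}(x)\qquad\text{for all }r\in[s,t].$$
The same holds with the roles of $s$ and $t$ exchanged. So $X_{s,t}$ and $X_{t,s}$ are a.e. inverse to each other.

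For either order of $s,t$, put $J_{s,t}=\exp\int_s^t\operatorname{div}_\nu b(r,X_{s,r})\,dr$. Then $J_{s,t}=1/(J_{t,s}\circ X_{s,t})$ a.e. Apply Theorem 3(ii) with $-\operatorname{div}_\nu b$ in place of $f$, and likewise backward in time:
$$(X_{s,t})_\#(J_{s,t}\nu)\le\nu,\qquad (X_{t,s})_\#(J_{t,s}\nu)\le\nu .$$
The first inequality says that $(X_{s,t})_\#\nu\le J_{t,s}\nu$. Pushing the second forward by $X_{s,t}$ gives the reverse inequality. This is (4).

The flow can also be chosen jointly Borel in $(s,t,x)$, as required in [10]. Let $Z:\mathbb R^n\to C([0,T];\mathbb R^n)$ be Borel. The substitution $y=X_{0,s}(x)$ shows that
$$s\mapsto\int\min\{1,\|X_{s,\cdot}(y)-Z(y)\|_\infty\}\,d\mu(y)$$
is Borel. Thus $s\mapsto X_{s,\cdot}$ is a Borel map into the separable metric space $L^0(\mu;C([0,T];\mathbb R^n))$. Approximate it within $2^{-j}$ by countably valued Borel maps. For each $s$ these converge a.e., and their pointwise limit is the required version.

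(c) Take the representative of $b$ that is continuous in $x$, and fix $n<q<p$. We use the asymmetric estimate of Caravenna and Crippa [8]. By Morrey's inequality, for a.e. $t$ and all $x,y\in B_R$,
$$|b_t(x)-b_t(y)|\le g_R(t,x)\,|x-y|,\qquad g_R=C\big(\mathcal M(|Db_t|^q1_{B_{5R}})\big)^{1/q}\in L^1_tL^p,$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator.

By (T4), for a.e. $x$ every $g_R$, $R\in\mathbb N$, is integrable along $X_{s,\cdot}(x)$. Gronwall's lemma then shows that this is the only integral curve starting at $x$.

(d) Let $\beta(r)=\|f_r\|_{L^P(\mu)}$. By Chebyshev's inequality, the decreasing rearrangement of $f_r$ satisfies $f_r^*(u)\le\beta(r)P^{-1}(1/u)$. So $f$ is dominated by $\beta(r)\omega(m)$, where now
$$\omega(m)=\int_0^mP^{-1}(1/u)\,du=(1+o(1))\,m\log\tfrac1m\,\log\log\tfrac1m\qquad(m\to0).$$
For any $\varepsilon>0$ and all small $m>0$, it follows that
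$$\frac d{dr}\log\log\log\frac1{M_r(m)}\le(1+\varepsilon)\beta(r).$$
Fix $\alpha<\alpha'<\exp(-\int_s^t\beta)$. Integrating with $\varepsilon$ small, we obtain
$$\log\frac1{M_t(m)}\le\Big(\log\frac1m\Big)^{1/\alpha'}\qquad\text{for all small }m>0 .$$

Write $K=K_{s,t}$, $A_j=\{K>e^j\}$ and $m_j=\int_{A_j}K\,d\mu=\mu(X_{s,t}^{-1}(A_j))$. Then $m_j\to0$, and (5) gives $M_t(m_j)\le\mu(A_j)\le e^{-j}$. Hence $m_j\le\exp(-j^{\alpha'})$ for large $j$, and
$$\int\Phi_\alpha(K)\,d\mu\le e+\sum_{j\ge1}e^{(j+1)^\alpha}m_j<\infty .\qquad ∎$$

**Corollary 8.** Let $b\in L^1_tW^{1,1}_{\rm loc}(\Omega)$ have unique forward and backward integral curves through every point, generating a local flow of homeomorphisms. Suppose that locally $\operatorname{div}b\in L^1_tL^\Phi$, with $\Phi$ satisfying (1). Then every flow map and its inverse send null sets to null sets. For $n=1$ they are locally absolutely continuous.

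*Proof.* By Corollary 7, the maximal tame flow coincides a.e. with the classical maximal flow, in both time directions. Tame flows are regular, which gives the first assertion. A monotone continuous function that sends null sets to null sets is locally absolutely continuous. ∎

This applies to subexponential summability of every order, and so answers the question in the introduction of [6].

## 5. Proof of Theorem 2

Suppose that $\Phi$ violates (1). For $0<r\le1$ set
$$q(r)=\min\{\Phi^{-1}(r^{-1/2}),\ \log^2(e/r)\},\qquad v(r)=r(1-r)q(r).$$
Let $v=0$ at $0$ and on $[1,\infty)$. Concavity of $\Phi^{-1}$ gives $|rq'|\le2q$ a.e.

For a smooth function $a$ on the unit sphere, define
$$b(x)=v(|x|)\,a(\theta)\,\theta,\qquad \theta=x/|x|,\qquad b(0)=0.$$
This field is continuous, compactly supported, and locally Lipschitz away from $0$. It satisfies $|Db|\le Cq(|x|)1_{B_1}$. Since $q(r)\le\log^2(e/r)$ and $\Phi(q(|x|))\le|x|^{-1/2}$, we have $b\in W^{1,p}$ for all $p<\infty$ and $|Db|\in L^\Phi$. In particular, $\operatorname{div}_\mu b\in L^\Phi(\mu)$.

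The failure of (1) gives
$$\int_0^1\frac{dr}{rq(r)}\le2\int_1^\infty\frac{du}{u\Phi^{-1}(u)}+1<\infty .$$
Therefore $R(r)=\int_0^rdu/v(u)$ is a homeomorphism of $[0,1)$ onto $[0,\infty)$. The map $x\mapsto y=R(|x|)\theta$ is a homeomorphism of $B_1$ onto $\mathbb R^n$, and a $C^1$ diffeomorphism away from the origin. There the ODE becomes
$$\dot y=a(\theta)\,\theta .$$

**(a)** Take $a=-1$. Along every integral curve in $B_1$, $|y|$ decreases at unit speed until it vanishes, and then stays zero. So every flow on $[s,t]$ sends almost all of the ball $\{R(|x|)\le t-s\}$ to the origin. No flow is regular.

**(b)** Take $a(\theta)=\theta_1$. Let $\chi$ be any diffeomorphism of the open hemisphere $S_+=\{\theta_1>0\}$. For $(u,\theta)\in\mathbb R\times S_+$ set
$$\Xi_\chi(u,\theta)=\begin{cases}u\,\theta_1\,\theta,&u\le0,\\ u\,\chi(\theta)_1\,\chi(\theta),&u>0.\end{cases}$$
This map is a diffeomorphism from $(\mathbb R\setminus\{0\})\times S_+$ onto $\{y_1\ne0\}$.

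The vector $\theta_1\theta$ is even in $\theta$. Hence each curve $u\mapsto\Xi_\chi(u,\theta)$, read in the variable $x$, is an integral curve of $b$ that meets the origin at a single instant.

Conjugate the translations $u\mapsto u+t$ by $\Xi_\chi$, return to the variable $x$, and fix the remaining points, where $b=0$. We obtain a flow of $b$ that is a group of a.e. bijections preserving null sets. Different choices of $\chi$ give flows that differ on a set of positive measure at every $t>0$.

**(c)** Let $p$ be the one-dimensional Gaussian density and $y=\int_0^{x_1}p$. Under $\mu$, the variable $y$ is uniformly distributed on $(-\frac12,\frac12)$. For small $y>0$ write $L=\log(1/y)$ and $\ell=\log L$.

For a small $\delta>0$, let $c$ be the continuous function that equals $-yL(\ell+1)$ on $(0,\delta]$, is affine on $[\delta,\frac14]$, and vanishes outside $(0,\frac14)$. Set
$$b(x)=\big(c(y)/p(x_1),0,\dots,0\big).$$
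Then $b$ is bounded and belongs to $W^{1,1}_{\rm loc}$. Moreover $\operatorname{div}_\mu b=c'(y)$, and the ODE reads $\dot y=c(y)$.

On $(0,\delta)$ we have $|c'|=L(\ell+1)-\ell-2\le L(\ell+1)$ and $\log(L(\ell+1))\ge\ell+2$. Hence
$$\int_0^\delta P(|c'|)\,dy\le\int_{\log(1/\delta)}^\infty\exp\Big(-\frac L{\log L+2}\Big)dL .$$
Both this integral and the slope of $c$ on $[\delta,\frac14]$ tend to zero with $\delta$. So $\|\operatorname{div}_\mu b\|_{L^P(\mu)}\le1$ for small $\delta$.

Along a trajectory with $y_0\in(0,\delta)$ we have $\dot\ell=\ell+1$. With $\alpha=e^{-t}$, this gives $L_t^\alpha=e^{1-\alpha}L_0$. Also $K_{0,t}\circ X_{0,t}=c(y_0)/c(y_t)$, whose logarithm is $(1+o(1))L_t$ as $y_0\to0$. For every $\kappa>0$ we therefore obtain
$$\begin{aligned}\int\Phi_\alpha(K_{0,t}/\kappa)\,d\mu&=\frac1\kappa\int\exp\Big[\Big(\log^+\frac{K_{0,t}\circ X_{0,t}}\kappa\Big)^\alpha\Big]d\mu\\&\ge\frac1\kappa\int_0^\delta y_0^{-e^{1-\alpha}+o(1)}\,dy_0=\infty,\end{aligned}$$
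because $e^{1-\alpha}>1$. ∎
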